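\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\You}{\mathsf{Y}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
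\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Img}{\operatorname{\mathsf{Im}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exterior powers of exceptional collections]{Exterior powers of exceptional collections and the decompositions of Kuznetsov and Polishchuk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every mutation of Beilinson's collection on $\PP^{n-1}$ has a $k$-th exterior power, which is a full strong exceptional collection of vector bundles on $\Gr(k,n)$. By gluing exterior powers along a path we include each of the decompositions conjectured by A.~Kuznetsov and A.~Polishchuk, and established by A.~Fonarev, in a family governed by the braid group. In particular, we prove that the Kuznetsov--Polishchuk collections on Grassmannians are strong, and we compute their duals.
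\end{abstract}

\maketitle

\section{Introduction}

Few varieties have derived categories as explicit as those of projective spaces and Grassmannians. The full exceptional collections found on them by A.~Beilinson~\cite{Bei} and M.~Kapranov~\cite{Kap} consist of vector bundles and are strong. Both properties are fragile: an arbitrary mutation of Kapranov's collection need not keep them.

A.~Kuznetsov and A.~Polishchuk~\cite{KP} constructed exceptional collections of maximal length on isotropic Grassmannians. For symplectic groups these were later proved to be full~\cite{FonL,GN}, and full exceptional collections on all rational homogeneous varieties were obtained by other means in~\cite{SvdK}. For classical Grassmannians the method of~\cite{KP} suggested a finite list of decompositions indexed by paths in a rectangle. They are the starting point of this paper.

Let $V$ be a vector space of dimension $n$ over an algebraically closed field $\kk$ of characteristic zero, let $0<k<n$, and let $\CU$ and $\CQ=V/\CU$ be the tautological bundles on $X=\Gr(k,V)$. A \emph{path} $\Gamma$ is the graph of a strictly increasing continuous function joining $(0,0)$ to $(n-k,k)$. It meets the lines of the integer grid in points $p_i=(x_i,y_i)$, $0\le i\le l$, which we number starting from $p_0=(0,0)$. Write $\You_{w,h}$ for the set of Young diagrams with at most $w$ columns and at most $h$ rows. For $p=(x,y)$ put
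\[
\Bl_p=\You_{n-k-x,y}\times\You_{k-y,x},\qquad
\CB_p=\left<\Sigma^\lambda\CU^*\otimes\Sigma^\mu\CQ\mid(\lambda,\mu)\in\Bl_p\right>.
\]

\begin{theorem}[{Fonarev~\cite{Fon}; conjectured in \cite[Conjecture~9.8]{KP}}]\label{thm:fon}
For each path $\Gamma$ one has a semi-orthogonal decomposition $D^b(X)=\left<\CB_{p_0},\CB_{p_1}(1),\ldots,\CB_{p_l}(l)\right>$. The category $\CB_p$ is generated by an exceptional collection of vector bundles $\CF^{\lambda,\mu}$, $(\lambda,\mu)\in\Bl_p$.
\end{theorem}

We extend this theorem to a much larger family of decompositions and add strongness to its conclusion. Both steps rest on an operation that carries exceptional collections from $\PP=\PP(V)$ to $X$.

Let $\FE$ be the set of isomorphism classes of collections $\EE=(E_1,\ldots,E_n)$ on $\PP$ obtained from $\BB=(\CO,\ldots,\CO(n-1))$ by left and right mutations. The left mutation $\sigma_i$ replaces $(E_i,E_{i+1})$ with $(\LL_{E_i}E_{i+1},E_i)$. Let $\CP$ be the set of subsets $I=\{i_1<\dots<i_k\}$ of $\{1,\ldots,n\}$, ordered by inclusion of the diagrams $\lambda(I)=(i_k-k,\ldots,i_1-1)$. Kapranov's collection is $\KK=(\Sigma^{\lambda(I)}\CU^*)_{I\in\CP}$. Let $s_i$ be the transposition of $i$ and $i+1$. For a family of objects $\FF=(F_I)_{I\in\CP}$ define $\FF'=\sigma_i\FF$ by
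\[
F'_I=F_I\ \text{ if } I=s_iI,\qquad (F'_I,F'_{s_iI})=(\LL_{F_I}F_{s_iI},F_I)\ \text{ if } I<s_iI.
\]

\begin{theorem}\label{thm:wedge}
There is a unique way to attach to every $\EE\in\FE$ a full exceptional collection $\Lambda^k\EE=(E_I)_{I\in\CP}$ on $X$, with $\Ext^\bullet(E_I,E_J)=0$ unless $I\le J$, so that
\[
\Lambda^k\BB=\KK\qquad\text{and}\qquad\Lambda^k(\sigma_i\EE)=\sigma_i(\Lambda^k\EE)\quad\text{for all } i.
\]
Every $\Lambda^k\EE$ is strong and consists of $\mathsf{SL}(V)$-equivariant vector bundles. For $I\le J$ the space $\Hom(E_I,E_J)$ is nonzero, of dimension $\det\big(\dim\Hom(E_a,E_b)\big)_{a\in I,\,b\in J}$.
\end{theorem}

Place $\lambda(I)$ in the lower left corner of the rectangle $[0,n-k]\times[0,k]$, with its first row at the bottom. It is bounded by a lattice path from $(0,k)$ to $(n-k,0)$, the \emph{border} of $I$, whose $j$-th step is vertical if and only if $j\in I$. A border meets $\Gamma$ exactly once. Thus $\CP$ is the disjoint union of the sets $\CP_i=\{I\mid\text{the border of $I$ contains }p_i\}$. Put $r_i=k+\ceil{x_i}-\ceil{y_i}$.

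\begin{theorem}\label{thm:main}
Let $\Gamma$ be a path. Let $\EE^0,\ldots,\EE^l\in\FE$ be any collections such that $\EE^i$ is obtained from $\EE^{i-1}$ by a sequence, possibly empty, of mutations $\sigma_j^{\pm1}$ with $j\ne r_i$. Put $\CA_i=\left<E^i_I\mid I\in\CP_i\right>$.
\begin{enumerate}
\item There is a semi-orthogonal decomposition $D^b(X)=\left<\CA_0,\ldots,\CA_l\right>$, and the bundles $E^i_I$, $I\in\CP_i$, form a full exceptional collection. Up to shifts, its left dual also consists of vector bundles.
\item If only right mutations $\sigma_j^{-1}$ are used, this collection is strong.
\item For the sequence~\eqref{eq:kpseq} below, which uses only right mutations, $\CA_i=\CB_{p_i}(i)$ and the collection is that of Theorem~\ref{thm:fon}.
\end{enumerate}
\end{theorem}

For $n\ge3$ the numbers $\dim\Hom(E_i,E_{i+1})$ are unbounded on $\FE$. So every path now carries infinitely many full strong exceptional collections, even up to autoequivalences. For the original collections we obtain the following.

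\begin{corollary}\label{cor:kp}
For every path $\Gamma$ the collection of Theorem~\ref{thm:fon} is strong. More precisely, the direct sum $T$ of its members satisfies $\Ext^{>0}(T,T\otimes\omega_X^{-m})=0$ for all $m\ge0$.

Let $(x,y)=(\ceil{x_i},\ceil{y_i})$. Up to a shift, the member of the left dual collection that corresponds to $\CF^{\lambda,\mu}(i)$ is $\CF^{\mu^\dagger,\lambda^\dagger}(i-x-y)$. Here $\lambda^\dagger$ and $\mu^\dagger$ are the transposes of the complements of $\lambda\in\You_{n-k-x,y}$ and $\mu\in\You_{k-y,x}$ in their rectangles.
\end{corollary}

The numerical side of Theorem~\ref{thm:wedge} belongs to the quantum Satake correspondence. V.~Golyshev~\cite{Gol} related the Gram matrices of $\KK$ and $\BB$, and exterior powers of exceptional bases of $K_0(\PP)$ were realized by mutations of $\KK$ in the study of Stokes data~\cite{GGI,CDG,CV}. To our knowledge, it is new that the mutated objects remain vector bundles, have no higher $\Ext$ groups, and stay orthogonal when their indices are incomparable. This is not a formal matter: it fails on $\Gr(2,4)$ in characteristic three (Remark~\ref{rm:char3}). We do not address whether $\PP$ has full exceptional collections other than shifts of those in $\FE$.

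The orthogonality amounts to the bijectivity of certain composition maps. We let the Yangian of $\mathfrak{sl}_n$ act on all the $\Hom$ spaces, and show that these maps are controlled by nonzero homomorphisms out of simple modules. Under this action mutations become the reflections of strong duality data, which M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park~\cite{KKOP2} introduced for quantum affine algebras.

Section~2 fixes notation and lists the facts we quote. Section~3 treats duality data for the Yangian. Theorem~\ref{thm:wedge} is proved in Section~4, and Theorem~\ref{thm:main} and Corollary~\ref{cor:kp} in Section~5. Theorem~\ref{thm:fon} is not used in the proofs.

\section{Preliminaries}

\subsection{Exceptional collections and mutations}
We follow~\cite{Bon} and normalize left mutations by the triangle
\[
\LL_EF\to E\otimes\Ext^\bullet(E,F)\to F.
\]
The left dual $\EE^\vee$ of a full exceptional collection $\EE=(E_1,\ldots,E_m)$ is given by $E^\vee_{m+1-a}=\LL_{E_1}\cdots\LL_{E_{a-1}}E_a$. Up to a shift this is the only exceptional object $D$ with $\Ext^\bullet(E_b,D)=0$ for all $b\neq a$. One has $(\sigma_i\EE)^\vee=\sigma_{m-i}\EE^\vee$.

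The next lemma is due to Bondal and Polishchuk~\cite{BP} and to Bridgeland and Stern~\cite{BS}. We recall the argument.

\begin{lemma}\label{lm:levels}
Suppose that a full exceptional collection of vector bundles on a smooth projective variety of dimension $N\geq1$ is divided into levels $\FF_0,\ldots,\FF_N$, and that $\Ext^\bullet(F',F)=0$ for $F'\ne F$ unless $F'$ has lower level than $F$. Then the collection is strong. For $F\in\FF_m$, $m\ge1$, the evaluation map
\[
\bigoplus\nolimits_{F'\in\FF_{m-1}}F'\otimes\Hom(F',F)\to F
\]
is surjective, and every morphism to $F$ from a member of lower level lifts along it.
\end{lemma}

\begin{proof}
Put $\FF_{m-N-1}=\FF_m\otimes\omega$. By Serre duality, $\FF_{m-N},\ldots,\FF_m$ is again a full exceptional collection. Starting from $G_0=F$, form triangles $G_j\to C_j\to G_{j-1}$ for $1\le j\le N$, where
\[
C_j=\bigoplus_{F'\in\FF_{m-j}}F'\otimes\Ext^\bullet(F',G_{j-1})\simeq\bigoplus_{F'\in\FF_{m-j}}F'\otimes\Ext^\bullet(G_j,F')^*.
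\]
Mutation through the whole orthogonal of $F$ is given by the Serre functor, so $G_N\simeq F\otimes\omega$. The first formula and ascending induction show that all $C_j$ and $G_j$ lie in $D^{\ge0}$. The second formula and descending induction show that they lie in $D^{\le0}$. Hence the triangles are short exact sequences of sheaves. In particular $C_1\to F$ is onto.

Let $F'\in\FF_{m-j}$ with $1\le j\le m$. Then $\Ext^\bullet(F',G_j)=0$. By induction on the difference of levels, $\Ext^{>0}(F',C_i)=0$ for $1\le i\le j$. It follows that $\Ext^{>0}(F',G_i)=0$ for $0\le i\le j$. The cases $i=0$ and $i=1$ give the remaining claims.
\end{proof}

\begin{corollary}\label{cor:proj}
Any collection in $\FE$ can be carried to any other by left mutations and a twist. Each $\EE\in\FE$ is a strong collection of equivariant vector bundles, and $\Hom(E_i,E_{i+1})\ne0$ for all $i$.
\end{corollary}

\begin{proof}
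The operator $(\sigma_1\cdots\sigma_{n-1})^n$ is the twist by $\CO(-n)$. So each $\sigma_i^{-1}$ is a product of left mutations and a twist. Now apply Lemma~\ref{lm:levels} repeatedly, with one object on each level.
\end{proof}

\subsection{Young diagrams}
Put $|I|=|\lambda(I)|$ and $h_I(j)=\#\{a\in I\mid a>j\}$. Then $I\le J$ if and only if $h_I\le h_J$. The covering relations of $\CP$ are the relations $I<s_iI$, which mean that $i\in I$ and $i+1\notin I$. In this case $\lambda(s_iI)$ is $\lambda(I)$ with one more box, of content $i-k$.

Two different elements covered by the same $K$ have the form $s_iI$ and $s_jI$, where $|i-j|\ge2$, $K=s_is_jI$, and both cover $I$. We call these four elements a \emph{square}. Any two saturated chains with the same ends are connected by moves that replace one side of a square with the other.

For fixed $i$, denote by $I^-\le I^+$ the elements of the orbit $\{I,s_iI\}$. The functions $h_{I^\pm}$ agree with $h_I$ away from $i$, while
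\[
h_{I^-}(i)=\max\{h_I(i-1)-1,\,h_I(i+1)\},\qquad h_{I^+}(i)=\min\{h_I(i-1),\,h_I(i+1)+1\}.
\]
Therefore
\begin{equation}\label{eq:lift}
I^-\le J^+\quad\Longrightarrow\quad I^-\le J^-\ \text{ and }\ I^+\le J^+.
\end{equation}

\subsection{Equivariant bundles on Grassmannians}
Let $\sG=\mathsf{SL}(V)$ and $W=V^*$. As $\sG$ has no characters, an exceptional bundle has at most one equivariant structure. The classes of irreducible equivariant bundles form a basis of $K^\sG(X)$, so the class of an equivariant bundle determines its composition factors.

The ring $K^\sG(\PP)$ is the quotient of $R(\sG)[\xi^{\pm1}]$, where $\xi=[\CO(1)]$, by the characteristic polynomial of $W$. The Chern roots $\xi_1,\ldots,\xi_k$ of $\CU^*$ are roots of this polynomial. Hence the formula
\[
f_1\wedge\dots\wedge f_k=\det\big(f_a(\xi_b)\big)\big/\det\big(\xi_b^{a-1}\big)
\]
defines an alternating $R(\sG)$-multilinear map $K^\sG(\PP)^k\to K^\sG(X)$. By Weyl's character formula, for any integers $a_1<\dots<a_k$,
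\begin{equation}\label{eq:weyl}
\xi^{a_1}\wedge\dots\wedge\xi^{a_k}=\big[\Sigma^{(a_k-k+1,\,\ldots,\,a_2-1,\,a_1)}\CU^*\big].
\end{equation}
The equivariant Euler forms satisfy
\begin{equation}\label{eq:euler}
\chi^\sG(e_1\wedge\dots\wedge e_k,\ f_1\wedge\dots\wedge f_k)=\det\big(\chi^\sG(e_a,f_b)\big).
\end{equation}
Indeed, it suffices to check this on the basis $1,\xi,\ldots,\xi^{n-1}$. There it is the Jacobi--Trudi identity, because $\Ext^\bullet(\Sigma^\lambda\CU^*,\Sigma^\mu\CU^*)=\Sigma^{\mu/\lambda}W$ for $\lambda,\mu\in\You_{n-k,k}$ by~\cite{Kap}.

\subsection{The Yangian}
The objects in Theorem~\ref{thm:wedge} are defined over $\mathbb Q$, and its assertions are insensitive to field extensions. So we take $\kk=\CC$ whenever the Yangian is involved.

The Yangian $\CY$ of $\mathfrak{sl}(W)$ is a Hopf subalgebra of the Yangian of $\mathfrak{gl}(W)$, see~\cite{Mol}. A module $M$ over the latter is described by a series $T_M(z)\in\operatorname{\mathsf{End}}(W\otimes M)[[z^{-1}]]$, and $T_{M\otimes N}=T_MT_N$. The module $W_a$ is the space $W$ with $T(z)=1-P/(z+a)$, where $P$ is the flip. From now on a module means a finite-dimensional $\CY$-module. We write $\CD M$ for the dual space with the action defined by the inverse of the antipode $S$. The canonical maps $M\otimes\CD M\to\CC$ and $\CC\to\CD M\otimes M$ are $\CY$-linear. The functor $\CD$ is an exact anti-equivalence that reverses tensor products.

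\begin{theorem}[{Drinfeld~\cite[Theorems~3 and~4]{Dr1}; see~\cite{GTW}}]\label{thm:dr}
Let $\tau_u\colon\CY\to\CY[u]$ be the shift homomorphism. There is a series $\CR(u)\in1+u^{-1}(\CY\otimes\CY)[[u^{-1}]]$ that conjugates $(\tau_u\otimes1)\Delta$ into $(\tau_u\otimes1)\Delta^{\mathrm{op}}$ and satisfies
\[
(\Delta\otimes1)\CR=\CR_{13}\CR_{23},\qquad(1\otimes\Delta)\CR=\CR_{13}\CR_{12},\qquad\CR(u)^{-1}=\CR_{21}(-u).
\]
Its action $\CR_{M,N}(u)$ on a tensor product of two simple modules is a scalar series times a rational function of $u$.
\end{theorem}

With the sign of $u$ chosen so that $\tau_u^*W_a=W_{a+u}$, the operator $\CR_{W_a,W_b}(u)$ is proportional to Yang's matrix $u+a-b-P$. The second identity of the theorem gives $(1\otimes S^{-1})\CR=\CR^{-1}$. If $t$ denotes transposition in the factor $M$, this means that
\begin{equation}\label{eq:cross}
\CR_{N,\CD M}(u)=\big(\CR_{N,M}(u)^{-1}\big)^t=\big(\CR_{M,N}(-u)_{21}\big)^t.
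\end{equation}

\section{Duality data}

The notions and results of this section are Yangian counterparts of those developed for quantum affine algebras in~\cite{KKKO,KKOP1,KKOP2}, and the arguments follow the ideas of these papers. Since the algebra is different, we prove everything we need.

Put $R_{M,N}(u)=P\circ\CR_{M,N}(u)\colon M\otimes N\to N\otimes M$. These operators respect submodules and quotients in both arguments, and
\begin{equation}\label{eq:hex}
R_{N\otimes N',M}=(R_{N,M}\otimes1)(1\otimes R_{N',M}),\qquad R_{M,N\otimes N'}=(1\otimes R_{M,N'})(R_{M,N}\otimes1).
\end{equation}
Since $\mathbb Q$ is divisible, the order of vanishing at $u=0$ extends from $\CC(u)^\times$ to a group homomorphism $\mathsf v\colon\CC((u^{-1}))^\times\to\mathbb Q$. After averaging we may assume that $\mathsf v$ is invariant under $u\mapsto-u$.

For simple modules $M$ and $N$ write $R_{M,N}=f\cdot\bar R_{M,N}$, where $f$ is a scalar series and $\bar R_{M,N}$ is rational, regular at $u=0$, and nonzero there. Define
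\[
\rr_{M,N}=\bar R_{M,N}(0),\qquad o(M,N)=\mathsf v(f),\qquad d(M,N)=-o(M,N)-o(N,M).
\]
Then $\rr_{M,N}\colon M\otimes N\to N\otimes M$ is a nonzero homomorphism of modules, well defined up to a scalar. We call a simple module $M$ \emph{real} if $\rr_{M,M}$ is a scalar.

\begin{lemma}\label{lm:basic}
Let $M$, $N$, $N'$ be simple modules.
\begin{enumerate}
\item The number $d(M,N)$ is the order of the pole of $\bar R_{M,N}^{-1}$ at $0$; in particular it is a nonnegative integer. If it is $0$, then $\rr_{N,M}\rr_{M,N}$ is a nonzero scalar. If it is $1$, then $\Ker\rr_{M,N}=\Img\rr_{N,M}$.
\item If $Z$ is a simple subquotient of $N\otimes N'$, then $o(M,Z)\ge o(M,N)+o(M,N')$ and $o(Z,M)\ge o(N,M)+o(N',M)$. Hence $d(M,Z)\le d(M,N)+d(M,N')$.
\item One has $o(N,\CD M)=o(M,N)$. The functors $\CD^{\pm1}$ preserve $o$, $d$, and reality.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:dr}, $\bar R_{N,M}(-u)\bar R_{M,N}(u)=g(u)$ is a scalar rational function of order $d(M,N)$ at $0$. This gives the first two claims. Let $d(M,N)=1$. Then $\rr_{M,N}\rr_{N,M}=0$. If $\rr_{M,N}v=0$, write $\bar R_{M,N}(u)v=uw(u)$ with $w$ regular. Then $g'(0)v=\rr_{N,M}w(0)$ and $g'(0)\neq0$.

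(2) Divide~\eqref{eq:hex} by the two scalar factors. The resulting operators are regular at $0$, and so are the operators they induce on subquotients.

(3) By~\eqref{eq:cross}, $R_{N,\CD M}(u)$ and $R_{M,N}(-u)$ have the same matrix entries. Applying~\eqref{eq:cross} twice, we see that $\CR_{\CD M,\CD N}$ is the transpose of $\CR_{M,N}$. Finally, the transpose of the flip is the flip.
\end{proof}

\begin{lemma}\label{lm:socle}
Let $M$ and $N$ be simple modules, at least one of them real. Then $\Img\rr_{N,M}$ is the only simple submodule of $M\otimes N$. In particular, $M\otimes N$ is simple if $d(M,N)=0$.
\end{lemma}

\begin{proof}
Suppose that $M$ is real, and let $A\subset M\otimes N$ be a nonzero submodule. The operator $R_{M\otimes N,M}$ maps $A\otimes M$ to $M\otimes A$. By~\eqref{eq:hex} and reality of $M$, so does $1\otimes\rr_{N,M}$. Contracting the first factor with linear forms on $M$, we get $\rr_{N,M}(B\otimes M)\subset A$, where $B$ is the image of the contraction $\CD^{-1}M\otimes A\to N$. This is a nonzero submodule of $N$, so $B=N$ and $\Img\rr_{N,M}\subset A$. If $N$ is real, use $R_{N,M\otimes N}$ and contract the last factor instead.
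\end{proof}

In the situation of the lemma we denote the simple module $\Img\rr_{M,N}$ by $M\nabla N$.

\begin{lemma}\label{lm:one}
Let $L$ and $M$ be real simple modules with $d(L,M)=1$, and let $Z=L\nabla M$. Then $Z$ is the only nonzero proper quotient of $L\otimes M$ and the only nonzero proper submodule of $M\otimes L$. It is real, $d(L,Z)=0$, and
\begin{equation}\label{eq:gain}
o(Z,L)\ge o(M,L)+1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lm:basic}(1) and~\ref{lm:socle}, both tensor products have length two and a simple socle, and $Z=\Ker\rr_{M,L}\subset M\otimes L$. This proves the first claim.

Reality gives $o(L,L)=o(M,M)=0$. After division by the two scalar factors in~\eqref{eq:hex}, the operator $R_{M\otimes L,L}$ specializes at $u=0$ to a multiple of $\rr_{M,L}\otimes1$, which kills $Z\otimes L$. This proves~\eqref{eq:gain}. In the same way $R_{M,M\otimes L}$ specializes to a multiple of $1\otimes\rr_{M,L}$, so $o(M,Z)\ge o(M,L)+1$. By Lemma~\ref{lm:basic}(2), both $o(L,Z)$ and $o(Z,M)$ are at least $o(L,M)$. Adding up, we find $d(L,Z)=d(M,Z)=0$, and therefore $d(Z,Z)=0$.

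Now $L\otimes Z$ is simple, so $M\otimes(L\otimes Z)$ has a simple socle. Its submodule $Z\otimes Z$ is thus indecomposable. The square of $\rr_{Z,Z}$ is a nonzero scalar, and so $\rr_{Z,Z}$ is itself a scalar.
\end{proof}

\begin{definition}
A \emph{duality datum} is a sequence $L_1,\ldots,L_{n-1}$ of real simple modules such that $d(\CD^mL_i,L_j)\le1$ for all $i$, $j$ and $m\in\ZZ$, with equality possible only when $i=j$ and $m=\pm1$, or when $|i-j|=1$ and $m=0$.
\end{definition}

By Lemma~\ref{lm:socle}, for such a datum $L_i\otimes L_j$ is simple whenever $|i-j|\ge2$.

\begin{lemma}\label{lm:initial}
The modules $L_i=W_{i-k}$ form a duality datum.
\end{lemma}

\begin{proof}
Yang's matrix shows that each $W_a$ is real. Put $v=u+a-b$. We have $P^2=1$ and $(P^t)^2=nP^t$, so repeated use of~\eqref{eq:cross} gives, up to scalars and for all $m\in\ZZ$,
\[
\CR_{W_a,\CD^{2m}W_b}=v+mn-P,\qquad\CR_{W_a,\CD^{2m+1}W_b}=v+mn+P^t.
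\]
These operators are diagonal in constant bases. The eigenvalues are $v+mn\pm1$ for the first, and $v+mn$, $v+(m+1)n$ for the second. So $d\le1$, with equality only if an eigenvalue vanishes at $u=0$. As $|a-b|\le n-2$, this forces $m=0$ and $|a-b|=1$ in the first case, and $a=b$ and $2m+1=\pm1$ in the second.
\end{proof}

\begin{proposition}\label{pr:refl}
Let $(L_j)$ be a duality datum. Fix $i$, and assume that $d(L_i,L_j)=1$ whenever $|j-i|=1$. Then the modules
\[
L'_i=\CD L_i,\qquad L'_j=L_i\nabla L_j\ \text{ for }|j-i|=1,\qquad L'_j=L_j\ \text{ for }|j-i|\ge2
\]
form a duality datum.
\end{proposition}

\begin{proof}
All $L'_j$ are real and simple by Lemmas~\ref{lm:basic}(3) and~\ref{lm:one}. Put $L=L_i$ and $Z_j=L\nabla L_j$ for $|j-i|=1$. Since $d(\CD^mM,N)=d(\CD^{-m}N,M)$, each unordered pair of indices needs to be checked once. Pairs that involve no $Z_j$ inherit the condition from $(L_j)$. For $|a-i|\ge2$, Lemma~\ref{lm:basic}(2) gives $d(\CD^mL_a,Z_j)\le d(\CD^mL_a,L_j)$, as required.

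Consider the pair $L'_i$, $Z_j$. We must show that $d(\CD^mL,Z_j)$ is at most $1$ for $m=1$ and vanishes otherwise. For $m=1$ and for $|m|\ge2$ this follows from Lemma~\ref{lm:basic}(2), and for $m=0$ from Lemma~\ref{lm:one}. Let $K=\CD^{-1}L$, so that $o(K,N)=o(N,L)$ for every simple $N$. Since $o(K,L)=o(L,L)=0$, inequality~\eqref{eq:gain} reads $o(K,Z_j)\ge o(K,L_j)+o(K,L)+1$. Together with the bound for $o(Z_j,K)$ from Lemma~\ref{lm:basic}(2) it gives
\[
d(K,Z_j)\le d(K,L_j)+d(K,L)-1\le0.
\]

Finally, consider $Z_j$ and $Z_{j'}$, where $j=j'$ is allowed. It is enough to prove that $d(\CD^mZ_j,Z_{j'})\le d(\CD^mL_j,L_{j'})$ for $m\le0$. For $m<0$ we apply Lemma~\ref{lm:basic}(2) twice:
\[
d(\CD^mZ_j,Z_{j'})\le d(\CD^mL,Z_{j'})+d(\CD^mL_j,L)+d(\CD^mL_j,L_{j'}).
\]
The first two terms on the right vanish. For $m=0$ the same lemma and~\eqref{eq:gain} give
\[
o(Z_j,Z_{j'})\ge o(Z_j,L)+o(Z_j,L_{j'})\ge o(L_j,L)+1+o(L,L_{j'})+o(L_j,L_{j'}).
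\]
Add the inequality obtained by exchanging $j$ and $j'$. The result is
\[
d(Z_j,Z_{j'})\le d(L,L_j)+d(L,L_{j'})-2+d(L_j,L_{j'})=d(L_j,L_{j'}).\qedhere
\]
\end{proof}

\section{Exterior powers}

We now single out properties of a collection on $X$ that reproduce themselves under the operations $\sigma_i$. For a family $\FF=(F_I)_{I\in\CP}$ write $H(I,J)=\Hom(F_I,F_J)$.

\begin{definition}
A family $\FF$ is \emph{adapted} to $\EE\in\FE$ if the following conditions hold.
\begin{enumerate}
\item[(A1)] It is a full exceptional collection of equivariant vector bundles, and $\Ext^\bullet(F_I,F_J)=0$ unless $I\le J$.
\item[(A2)] $[F_I]=[E_{i_1}]\wedge\dots\wedge[E_{i_k}]$ in $K^\sG(X)$.
\item[(A3)] The spaces $H(I,J)$ admit $\CY$-module structures for which the identity morphisms are invariant, the compositions $H(I,J)\otimes H(J,K)\to H(I,K)$ are $\CY$-linear, and $H(I,s_iI)\simeq L_i$ for all $I<s_iI$, where $(L_i)$ is a duality datum.
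\end{enumerate}
\end{definition}

The Yangian action in the next proof is the one on skew modules from~\cite{Ch}, written by means of Drinfeld's functor~\cite{Dr2}.

\begin{proposition}\label{pr:kap}
For every $t\in\ZZ$ the family $\KK(t)$ is adapted to $\BB(t)$.
\end{proposition}

\begin{proof}
Condition (A1) is Kapranov's theorem and (A2) is~\eqref{eq:weyl}. For (A3) we may take $t=0$.

Let $M^\lambda$ be the irreducible representation of $\FS_a$ attached to a diagram $\lambda$ with $a$ boxes. For $\lambda\subseteq\mu$ with $|\mu|=a+e$, put $M^{\mu/\lambda}=\Hom_{\FS_a}(M^\lambda,M^\mu)$. Let $\dim F=k$. The variety $X$ is the quotient by $\mathsf{GL}(F)$ of an open subset of $F\otimes V$ whose complement has codimension at least two. By Schur--Weyl duality,
\begin{align*}
\Hom(\Sigma^\lambda\CU^*,\Sigma^\mu\CU^*)&=\big(\Hom(\Sigma^\lambda F,\Sigma^\mu F)\otimes S^e(F^*\otimes W)\big)^{\mathsf{GL}(F)}\\
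&=\big(M^{\mu/\lambda}\otimes W^{\otimes e}\big)_{\FS_e}.
\end{align*}
Composition sends $(\phi\otimes w)\otimes(\psi\otimes w')$ to $\psi\phi\otimes w\otimes w'$.

The Jucys--Murphy elements $\gamma_j=\sum_{b<a+j}(b,a+j)$, $1\le j\le e$, act on $M^{\mu/\lambda}$ by commuting diagonalizable operators. Consider on $W\otimes M^{\mu/\lambda}\otimes W^{\otimes e}$ the series
\[
T(z)=\Big(1-\frac{P_{01}}{z+\gamma_1}\Big)\cdots\Big(1-\frac{P_{0e}}{z+\gamma_e}\Big),
\]
where the copies of $W$ are numbered from $0$ to $e$. It makes $M^{\mu/\lambda}\otimes W^{\otimes e}$ a direct sum of modules $W_{c_1}\otimes\dots\otimes W_{c_e}$.

Let us check that this action descends to coinvariants. Put $s=(a+j,a+j+1)$ and $\theta=s\otimes P_{j,j+1}$. The involution $\theta$ commutes with $(z+\gamma_j)(z+\gamma_{j+1})$ and with all factors of $T(z)$ other than the $j$-th and the $(j+1)$-st. Let $N=(z+\gamma_j-P_{0j})(z+\gamma_{j+1}-P_{0,j+1})$. The relations $s\gamma_js=\gamma_{j+1}-s$ and $s\gamma_{j+1}s=\gamma_j+s$ give
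\[
\theta N\theta-N=(P_{j,j+1}-s)(P_{0,j+1}-P_{0j})=(1-\theta)P_{j,j+1}(P_{0,j+1}-P_{0j}).
\]
Hence $(1+\theta)N(1-\theta)=0$, and $T(z)$ preserves $\Img(1-\theta)$, as required.

The map $\psi$ commutes with $\gamma_1,\ldots,\gamma_e$, so composition is $\CY$-linear. For $e=1$ the element $\gamma_1$ acts by the content of the box $\mu/\lambda$. Thus $H(I,s_iI)=W_{i-k}$, and Lemma~\ref{lm:initial} applies.
\end{proof}

Let $\FF$ be adapted to $\EE$. The function $|I|$ takes the values $0,\ldots,\dim X$, so Lemma~\ref{lm:levels} applies and $\FF$ is strong. Put $m_{ab}=\dim\Hom(E_a,E_b)$. By~\eqref{eq:euler},
\begin{equation}\label{eq:minor}
\dim H(I,J)=\det(m_{ab})_{a\in I,\,b\in J}.
\end{equation}
The matrix $(m_{ab})$ is upper unitriangular. So if $\{1,\ldots,n\}$ is cut into intervals, each of which contains equally many elements of $I$ and $J$, then~\eqref{eq:minor} is the product of the corresponding smaller minors. In particular $\dim H(I,s_iI)=m_{i,i+1}$ for a covering, and $\dim H(I,s_is_jI)=m_{i,i+1}m_{j,j+1}$ for a square.

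\begin{lemma}\label{lm:onto}
Let $\FF$ be adapted to $\EE$. For all $I\le J\le K$ the evaluation $F_J\otimes H(J,K)\to F_K$ and the composition $H(I,J)\otimes H(J,K)\to H(I,K)$ are surjective. The composition along either side of a square is bijective.
\end{lemma}

\begin{proof}
We first prove two statements by induction on $|K|$: composition is bijective along both sides of each square with top $K$, and evaluation is onto for each $J$ covered by $K$.

Let $I<J<K$ be a side of a square. By induction $F_I\otimes H(I,J)\to F_J$ is onto. Since $H(J,K)\ne0$, the composition $H(I,J)\otimes H(J,K)\to H(I,K)$ is nonzero. Its source is $L_i\otimes L_j$ with $|i-j|\ge2$, which is simple, and its target has the same dimension. So it is bijective.

It follows that $F_J\otimes H(J,K)$ and $F_I\otimes H(I,K)$ have the same image in $F_K$. Any two elements covered by $K$ lie in a square, so this image is the same for all $J$ covered by $K$. By Lemma~\ref{lm:levels} the sum of these images is $F_K$. This completes the induction. Surjectivity of evaluation for arbitrary $J\le K$ follows by going along a saturated chain.

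By Lemma~\ref{lm:levels}, the space $H(I,K)$ is the sum of the images of compositions along saturated chains from $I$ to $K$. Replacing one side of a square with the other does not change such an image. Hence every chain, in particular one passing through $J$, yields all of $H(I,K)$.
\end{proof}

\begin{proposition}\label{pr:step}
If $\FF$ is adapted to $\EE$, then $\FF'=\sigma_i\FF$ is adapted to $\EE'=\sigma_i\EE$.
\end{proposition}

\begin{proof}
\emph{Condition} (A1). By Lemma~\ref{lm:onto}, for $I<s_iI$ we have an exact sequence of equivariant vector bundles
\begin{equation}\label{eq:ses}
0\to F'_I\to F_I\otimes H(I,s_iI)\to F_{s_iI}\to0.
\end{equation}
By~\eqref{eq:lift}, the order on $\CP$ has a linear extension in which every $s_i$-orbit is an interval. So $\FF'$ comes from $\FF$ by mutations of adjacent pairs, and it is a full exceptional collection.

Let $I\not\le J$ lie in different orbits. We claim that $\Ext^\bullet(F'_I,F'_J)=0$. If $I^-\not\le J^+$, there are no $\Ext$ groups from $\left<F_{I^-},F_{I^+}\right>$ to $\left<F_{J^-},F_{J^+}\right>$ at all. Otherwise~\eqref{eq:lift} forces $I=I^+\ne I^-$, $J=J^-\ne J^+$ and $I^-\le J^-$. Then $F'_I=F_{I^-}$, and by~\eqref{eq:ses} we need the composition
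\[
H(I^-,J^-)\otimes H(J^-,J^+)\to H(I^-,J^+)
\]
to be bijective. It is surjective by Lemma~\ref{lm:onto}. Since $I^-\le J^-$ and $I^+\not\le J^-$, we have $h_{I^-}(i)=h_{J^-}(i)$. Hence $I^-$, $J^-$ and $J^+$ have equally many elements in each of the intervals $[1,i-1]$, $[i,i+1]$ and $[i+2,n]$. Factoring~\eqref{eq:minor}, we get $\dim H(I^-,J^+)=m_{i,i+1}\dim H(I^-,J^-)$. The claim follows.

\emph{Condition} (A2). Let $\eta=\chi^\sG(E_i,E_{i+1})$. Then $[E'_i]=\eta[E_i]-[E_{i+1}]$ and $[E'_{i+1}]=[E_i]$. By~\eqref{eq:euler}, $[H(I,s_iI)]=\eta$ for $I<s_iI$. Now (A2) follows from~\eqref{eq:ses}, since the wedge product is multilinear and alternating.

\emph{Condition} (A3). For modules $M$ and $N$, regard
\[
\Hom(F_I\otimes M,F_J\otimes N)=\CD M\otimes H(I,J)\otimes N
\]
as a tensor product of modules. Composition of such morphisms is $\CY$-linear, because $N\otimes\CD N\to\CC$ is. Identity morphisms and the evaluation map in~\eqref{eq:ses} are invariant elements, because they come from the maps $\CC\to\CD M\otimes M$. Represent $F'_I$ by the two-term complex from~\eqref{eq:ses} if $I<s_iI$, and by the corresponding member of $\FF$ otherwise. As $\FF$ is strong, $H'(I,J)=\Hom(F'_I,F'_J)$ is the zeroth cohomology of the $\Hom$ complex between these representatives. This is a complex of modules. We thus obtain module structures on all $H'(I,J)$, with $\CY$-linear composition and invariant identities.

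It remains to identify $H'(I,s_jI)$, for $I<s_jI$, with the module $L'_j$ of Proposition~\ref{pr:refl}. If $j=i$, the $\Hom$ complex has the single term $\CD L_i$.

Let $|j-i|\ge2$ and $J=s_jI$. If $s_iI\le I$, then $H'(I,J)=H(s_iI,s_iJ)\simeq L_j$. If $I<s_iI$, the $\Hom$ complex is
\[
\big(\CD L_i\otimes H(I,J)\otimes H(J,s_iJ)\big)\oplus H(s_iI,s_iJ)\to\CD L_i\otimes H(I,s_iJ),
\]
placed in degrees $0$ and $1$. By Lemma~\ref{lm:onto} the differential is bijective on the first summand. So again $H'(I,J)\simeq H(s_iI,s_iJ)\simeq L_j$.

Let $|j-i|=1$ and $a=\min\{i,j\}$. The orbit of $I$ under $\left<s_i,s_j\right>$ is a saturated chain $I_0<I_1<I_2$. Consider the surjection
\[
\pi\colon H(I_0,I_1)\otimes H(I_1,I_2)\to H(I_0,I_2).
\]
By~\eqref{eq:minor}, the dimensions of its kernel and image are, in some order, $m_{a,a+2}$ and $m_{a,a+1}m_{a+1,a+2}-m_{a,a+2}$. These are dimensions of $\Hom$ spaces between neighbours in $\sigma_a\EE$ and $\sigma_{a+1}\EE$, so they are positive by Corollary~\ref{cor:proj}. Thus the source of $\pi$ is not simple, and $d(L_i,L_j)=1$. There are two possibilities.
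\begin{itemize}
\item $I=I_1=s_iI_0$ and $s_iI_2=I_2$. Then $H'(I,s_jI)=H(I_0,I_2)$ is a nonzero proper quotient of $L_i\otimes L_j$.
\item $I=I_0=s_iI_0$ and $s_iI_1=I_2$. Then $H'(I,s_jI)=\Ker\pi$ is a nonzero proper submodule of $L_j\otimes L_i$.
\end{itemize}
In both cases $H'(I,s_jI)\simeq L_i\nabla L_j$ by Lemma~\ref{lm:one}. Every $j$ occurs in some covering of $\CP$, so the hypothesis of Proposition~\ref{pr:refl} has been verified too. Hence $(L'_j)$ is a duality datum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
By Corollary~\ref{cor:proj} and Propositions~\ref{pr:kap} and~\ref{pr:step}, every $\EE\in\FE$ has an adapted family. Let us show that it has only one. Choose a product $\beta$ of left mutations with $\beta\EE=\BB(t)$ for some $t$. If $\FF$ is adapted to $\EE$, then $\beta\FF$ is adapted to $\BB(t)$. By (A2) and~\eqref{eq:weyl}, its members are equivariant bundles with the same classes as the irreducible bundles of $\KK(t)$. Hence $\beta\FF\simeq\KK(t)$. Mutations of exceptional pairs are invertible, so this determines $\FF$.

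Define $\Lambda^k\EE$ to be the family adapted to $\EE$. It commutes with each $\sigma_i$ by Proposition~\ref{pr:step}. No other assignment has the required properties, because $\FE$ is a single orbit. The remaining claims are Lemma~\ref{lm:levels}, formula~\eqref{eq:minor} and Lemma~\ref{lm:onto}.
\end{proof}

The proof also shows that $\Lambda^k(\EE(t))=(\Lambda^k\EE)(t)$.

\begin{remark}\label{rm:char3}
The assumption on the characteristic cannot be dropped. On $\Gr(2,4)$, elements $w,w'\in W$ define morphisms
\[
\CU^*\to S^2\CU^*,\ \ f\mapsto fw,\qquad S^2\CU^*\to\CU^*(1),\ \ fg\mapsto(f\wedge w')g+(g\wedge w')f.
\]
Their composition, antisymmetrized in $w$ and $w'$, is $f\mapsto3(w\wedge w')f$. So in characteristic three the family $\sigma_1\KK$ has a nonzero morphism between the members with the incomparable indices $\{2,3\}$ and $\{1,4\}$.
\end{remark}

\section{Decompositions of Kuznetsov and Polishchuk}

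We begin by finding the bundles $\CF^{\lambda,\mu}$ among exterior powers. Let $\CQ_1=V/\CO(-1)$ be the quotient bundle on $\PP$. For $0\le r\le n$ and $c\in\ZZ$ put
\[
\EE_{r,c}=\big(\CO(c),\ \CQ_1(c),\ \ldots,\ \Lambda^{r-1}\CQ_1(c),\ \CO(c+1),\ \ldots,\ \CO(c+n-r)\big),
\]
so that $\EE_{0,c}=\BB(c+1)$. For $1\le j\le n-1$ the sequence
\[
0\to\Lambda^{j-1}\CQ_1(a-1)\to\Lambda^jV\otimes\CO(a)\to\Lambda^j\CQ_1(a)\to0
\]
exhibits its last term as the right mutation of the first through $\CO(a)$. We get two moves.
\begin{itemize}
\item[(U)] For $r\ge1$, the mutations $\sigma_r^{-1},\ldots,\sigma_{n-1}^{-1}$, applied in this order, take $\EE_{r,c}$ to $\EE_{r-1,c}$.
\item[(R)] For $r<n$, the mutations $\sigma_r^{-1},\ldots,\sigma_1^{-1}$, applied in this order, take $\EE_{r,c}$ to $\EE_{r+1,c+1}$.
\end{itemize}
In particular all $\EE_{r,c}$ lie in $\FE$.

Let $(x,y)$ be an integral point of the rectangle. The border of $I$ contains it if and only if
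\begin{equation}\label{eq:split}
\lambda(I)=(x+\lambda_1,\ldots,x+\lambda_y,\ \mu^T_1,\ldots,\mu^T_{k-y})\quad\text{for some }(\lambda,\mu)\in\Bl_{(x,y)}.
\end{equation}
The order on such $I$ corresponds to inclusion of the pairs $(\lambda,\mu)$.

\begin{proposition}\label{pr:ident}
Let $\EE=\EE_{r,c}$ with $r=k+x-y$ and $c=t+k-y-1$, and let $I$ be as in~\eqref{eq:split}. The composition factors of $E_I(-t)$ are $\Sigma^\lambda\CU^*\otimes\Sigma^\mu\CQ$, taken once, and bundles $\Sigma^\alpha\CU^*\otimes\Sigma^\beta\CQ$ with $\alpha\subsetneq\lambda$ and $\beta\subsetneq\mu$. Moreover, $E_I\simeq\CF^{\lambda,\mu}(t)$.
\end{proposition}

\begin{proof}
Put $g=k-y$. After a twist we may assume that $c=0$ and $t=1-g$. By (A2), the class $[E_I]$ is the wedge product of the classes $[\Lambda^{j_a}\CQ_1]$, where $j_a=\mu^T_{g+1-a}+a-1$ and $1\le a\le g$, followed by $\xi^{\lambda_y+1},\ldots,\xi^{\lambda_1+y}$. Substitute
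\[
[\Lambda^j\CQ_1]=\sum\nolimits_{m\ge0}(-\xi)^{-m}[\Lambda^{j-m}V].
\]
The dual Jacobi--Trudi identity and~\eqref{eq:weyl} give
\[
[E_I(-t)]=\sum_{\nu\subseteq\mu}(-1)^{|\nu|}\,[\Sigma^{\mu/\nu}V]\,\big[\Sigma^{(\lambda_1,\ldots,\lambda_y,-\nu^T_g,\ldots,-\nu^T_1)}\CU^*\big].
\]
By Koike's formula for rational characters of $\mathsf{GL}_k$~\cite{Koi}, the last factor equals
\[
\sum\nolimits_\zeta(-1)^{|\zeta|}\,[\Sigma^{\lambda/\zeta}\CU^*]\,[\Sigma^{\nu^T/\zeta^T}\CU].
\]
We sum over $\nu$ using $[\CQ]=[V]-[\CU]$ and obtain
\[
[E_I(-t)]=\sum\nolimits_\zeta[\Sigma^{\lambda/\zeta}\CU^*\otimes\Sigma^{\mu/\zeta}\CQ].
\]
This proves the first claim.

Consequently, for any subset of $\Bl_{(x,y)}$ closed under passing to subdiagrams, the bundles $E_I(-t)$ and the corresponding irreducible bundles generate the same subcategory. Let $\mathcal C$ and $\mathcal C'$ be the subcategories so obtained from the pairs contained, respectively strictly contained, in $(\lambda,\mu)$. Then $\mathcal C\cap{}^\perp\mathcal C'$ is generated by $E_I(-t)$. The exceptional bundle $\CF^{\lambda,\mu}$ lies in this intersection by~\cite[Lemma~3.2 and Proposition~3.5]{Fon}, so the two bundles are isomorphic.
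\end{proof}

\begin{lemma}\label{lm:strong}
If $\EE'$ is obtained from $\EE\in\FE$ by right mutations, then $\Ext^{>0}(E_I,E'_J)=0$ for all $I,J\in\CP$.
\end{lemma}

\begin{proof}
For $\EE'=\EE$ this is Theorem~\ref{thm:wedge}. By~\eqref{eq:ses}, each new bundle produced by a right mutation is the cokernel of an injection between direct sums of old ones. The vanishing of $\Ext^{>0}(E_I,-)$ passes to such cokernels.
\end{proof}

\begin{lemma}\label{lm:dual}
Put $\bar J=\{n+1-j\mid j\in J\}$. For $\EE\in\FE$, the members $E^\vee_{\bar J}$ of $\Lambda^k(\EE^\vee)$ satisfy $\Ext^\bullet(E_I,E^\vee_{\bar J})=0$ for $I\ne J$. In other words, $\Lambda^k(\EE^\vee)$ is left dual to $\Lambda^k\EE$ up to shifts.
\end{lemma}

\begin{proof}
We have $\BB^\vee=\EE_{n,-1}$. For $\EE=\BB$, Proposition~\ref{pr:ident} with $(x,y)=(n-k,0)$ gives $E^\vee_{\bar J}=\Sigma^{\lambda(J)^T}\CQ^*$. This is the dual of Kapranov's collection~\cite{Kap}, so the lemma holds for all $\BB(t)$.

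Suppose that it holds for $\EE$. Mutating an adjacent pair $(E_I,E_{s_iI})$ to the left has the same effect on the corresponding pair of the dual collection. Since $\overline{s_iI}=s_{n-i}\bar I$, the dual of $\sigma_i\Lambda^k\EE$ is $\sigma_{n-i}\Lambda^k(\EE^\vee)=\Lambda^k((\sigma_i\EE)^\vee)$. We conclude by Corollary~\ref{cor:proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) For $1\le i\le l$, the arc of $\Gamma$ between $p_{i-1}$ and $p_i$ crosses the unit box with upper right corner $(\ceil{x_i},\ceil{y_i})$. The diagrams that contain this box form the set
\[
S_i=\{I\in\CP\mid h_I(r_i)\ge\ceil{y_i}\}.
\]
Put $S_0=\CP$ and $S_{l+1}=\varnothing$. The $S_i$ form a decreasing chain of upper sets in $\CP$, and $\CP_i=S_i\setminus S_{i+1}$.

Let $\CT_i=\left<E^i_I\mid I\in S_i\right>$ and $\CT_{l+1}=0$. The set $S_{i+1}$ is stable under $s_j$ for $j\ne r_{i+1}$. So the corresponding operations $\sigma_j^{\pm1}$ do not change the subcategory generated by the members indexed by $S_{i+1}$. Therefore $\CT_{i+1}=\left<E^i_I\mid I\in S_{i+1}\right>$, and Theorem~\ref{thm:wedge} gives semi-orthogonal decompositions
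\[
\CT_i=\left<\CA_i,\CT_{i+1}\right>.
\]
As $\CT_0=D^b(X)$, we obtain the required decomposition and a full exceptional collection.

Let $I\in\CP_i$, and let $D$ be the member of $\Lambda^k((\EE^i)^\vee)$ with index $\bar I$. By Lemma~\ref{lm:dual}, $\Ext^\bullet(E^i_J,D)=0$ for $J\ne I$. The bundles $E^i_J$ with $J\in S_{i+1}$ generate $\left<\CA_{i+1},\ldots,\CA_l\right>$, and those with $J\notin S_i$ generate $\CT_i^\perp=\left<\CA_0,\ldots,\CA_{i-1}\right>$. Hence, up to a shift, the vector bundle $D$ is dual to $E^i_I$ in the glued collection as well.

(2) For $i\le j$ we have $\Ext^{>0}(E^i_I,E^j_J)=0$ by Lemma~\ref{lm:strong}. For $i>j$ all $\Ext$ groups between the members of the collection vanish by~(1).

(3) Take
\begin{equation}\label{eq:kpseq}
\EE^i=\EE_{r_i,c_i},\qquad c_i=i+k-\ceil{y_i}-1.
\end{equation}
When $i-1$ is replaced with $i$, the point $(\ceil{x_i},\ceil{y_i})$ moves by $(1,1)$, $(0,1)$ or $(1,0)$. In the first case $\EE^i=\EE^{i-1}$. In the second case $\EE^i$ is obtained by the move (U), which involves only $\sigma_j^{-1}$ with $j>r_i$. In the third case it is obtained by the move (R), which involves only $\sigma_j^{-1}$ with $j<r_i$. So~\eqref{eq:kpseq} satisfies the hypotheses of (1) and (2).

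Let $(x,y)=(\ceil{x_i},\ceil{y_i})$. Every border through $p_i$ passes through $(x,y)$, so it has the form~\eqref{eq:split}. If $x_i\notin\ZZ$, such a border contains $p_i$ exactly when it enters $(x,y)$ horizontally, that is, when $\mu$ has fewer than $x$ rows. If $y_i\notin\ZZ$, it contains $p_i$ exactly when it leaves $(x,y)$ vertically, that is, when $\lambda$ has fewer than $y$ rows. Thus in all cases $I\in\CP_i$ if and only if $(\lambda,\mu)\in\Bl_{p_i}$. Proposition~\ref{pr:ident} with $t=i$ now gives $E^i_I\simeq\CF^{\lambda,\mu}(i)$ and $\CA_i=\CB_{p_i}(i)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kp}]
The case $m=0$ follows from parts (2) and (3) of Theorem~\ref{thm:main}. The moves (U) and (R) lead from $\EE_{r,c}$ to $\EE_{r',c'}$ whenever $c\le c'$ and $c-r\le c'-r'$. Since $l\le n-1$, they lead from $\EE^l=\EE_{n-k,l-1}$ to $\EE^0(n)=\EE_{k,n+k-1}$. So for $m\ge1$ every $\EE^j(mn)$ is obtained from every $\EE^i$ by right mutations. As $\omega_X^{-1}=\CO(n)$, Lemma~\ref{lm:strong} gives the vanishing.

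Next, we claim that $\EE_{r,c}^\vee=\EE_{n-r,c-r}$. There are no $\Ext$ groups from the first $r$ members of $\EE_{r,c}$ to the first $n-r$ members of $\EE_{n-r,c-r}$, because they generate $\left<\CO(c-r+1),\ldots,\CO(c)\right>$ and $\left<\CO(c-n+1),\ldots,\CO(c-r)\right>$ respectively. Each of the other orthogonality conditions involves a line bundle and follows from Bott's formula.

The border of $\bar I$ is that of $I$ turned by $180^\circ$. If $I$ corresponds to $(\lambda,\mu)$ at the point $(x,y)$, then $\bar I$ corresponds to $(\mu^\dagger,\lambda^\dagger)$ at the point $(n-k-x,k-y)$. Proposition~\ref{pr:ident}, applied to $\EE_{n-r_i,c_i-r_i}$ at the latter point, shows that the bundle $D$ from the proof of Theorem~\ref{thm:main} is $\CF^{\mu^\dagger,\lambda^\dagger}(i-x-y)$.
\end{proof}

\begin{remark}
The hypothesis in Theorem~\ref{thm:main}(2) cannot be omitted. On $\Gr(2,4)$ take a path through $(1,\frac12)$ and $(\frac32,1)$, with $\EE^0=\EE^1=\BB$ and $\EE^2=\EE^3=(\Omega^2(2),\CO,\CO(1),\CO(3))$. Then~\eqref{eq:euler} gives $\chi(E^1_{\{2,3\}},E^2_{\{1,4\}})=-10$, so the glued collection is not strong.
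\end{remark}

\begin{thebibliography}{99}

\bibitem{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{Bon} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. \textbf{34} (1990).

\bibitem{BP} A.~Bondal, A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994).

\bibitem{BS} T.~Bridgeland, D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010).

\bibitem{Ch} I.~Cherednik, \emph{A new interpretation of Gelfand--Tzetlin bases}, Duke Math. J. \textbf{54} (1987).

\bibitem{CDG} G.~Cotti, B.~Dubrovin, D.~Guzzetti, \emph{Helix structures in quantum cohomology of Fano varieties}, arXiv:1811.09235.

\bibitem{CV} G.~Cotti, A.~Varchenko, \emph{On the Satake correspondence for the equivariant quantum differential equations and qKZ difference equations of Grassmannians}, arXiv:2409.09657.

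\bibitem{Dr1} V.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985).

\bibitem{Dr2} V.~Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. \textbf{20} (1986).

\bibitem{Fon} A.~Fonarev, \emph{On a conjecture of Kuznetsov and Polishchuk}, arXiv:1505.03031.

\bibitem{FonL} A.~Fonarev, \emph{Full exceptional collections on Lagrangian Grassmannians}, arXiv:1911.08968.

\bibitem{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016).

\bibitem{GTW} S.~Gautam, V.~Toledano Laredo, C.~Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, arXiv:1907.03525.

\bibitem{Gol} V.~Golyshev, \emph{On exceptional collections on Grassmannians}, arXiv:0808.2461.

\bibitem{GN} L.~Guseva, A.~Novikov, \emph{Full exceptional collections on the isotropic Grassmannians}, arXiv:2505.13005.

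\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim, S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem{Kap} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988).

\bibitem{KKOP1} M.~Kashiwara, M.~Kim, S.-j.~Oh, E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem{KKOP2} M.~Kashiwara, M.~Kim, S.-j.~Oh, E.~Park, \emph{PBW theory for quantum affine algebras}, arXiv:2011.14253.

\bibitem{Koi} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989).

\bibitem{KP} A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. \textbf{18} (2016), arXiv:1110.5607.

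\bibitem{Mol} A.~Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. 143, Amer. Math. Soc., 2007.

\bibitem{SvdK} A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(\mathbf B)$ and full exceptional collections on generalized flag varieties over $\ZZ$}, arXiv:2407.13653.

\end{thebibliography}

\end{document}
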